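# Exact low-temperature heat capacities and a sharp Third Law for active particles on a graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The heat capacity of a steady nonequilibrium system need not vanish at absolute zero, and the known general conditions for it to do so are only sufficient. We determine its exact low-temperature behavior for active random walkers and for Arrhenius jump processes on any finite graph. For all parameters outside a finite union of hyperplanes and quadrics, $C(T)\simeq K\,T^{-2}e^{\kappa/T}$ with $K\neq0$, where $\kappa$ is given by minimal spanning trees and forests. The Third Law then holds if and only if $\kappa<0$. The exponent and the amplitude take $O(n^3)$ operations to compute for $n$ states. We obtain them in closed form for an active double well and for the Sisyphus ladder of any length.

## I. Introduction

Near absolute zero, the equilibrium heat capacity of a finite system is proportional to $T^{-2}e^{-\Delta/T}$, where $\Delta$ is the energy gap. This law is what makes low-temperature calorimetry a probe of microscopic structure. Driven and active systems also have a heat capacity, defined through excess heat [1, 2]. It depends on kinetics and can be negative [3]. We ask what replaces the gap for such systems.

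Khodabandehlou, Krekels and I. Maes [4] expressed the heat capacity of an active walker through spanning trees and forests. Their enumeration reaches about twenty vertices. They gave a closed form for two sites and obtained a low-temperature decay rate by fitting. Recent calculations for larger active systems are numerical [5].

The strongest general results are the Nernst theorems of [6, 7]. They prove $C\to0$ under conditions that keep the excess heat bounded from every initial state. Boundedness remains the hypothesis in later work [8, 9], and violations of the Third Law are known from particular models [6]. To our knowledge, neither a matching necessary condition nor a general formula for the exponent has been given.

The difficulty is that the forest formula contains terms of both signs, and the largest ones may cancel. We remove these cancellations by adding suitable gradients to the heat. The heat capacity becomes the difference of two sums of positive terms, plus a small remainder (Theorem 1, Section III). Section IV proves that the leading term generically survives, for Arrhenius rates (Theorem 2) and for the active walkers of [4] (Theorem 3). Section V contains examples. In one of them the boundedness hypothesis fails on both sides of the true threshold.

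## II. Excess heat and heat capacity

### A. General setting

Consider a Markov jump process on a connected graph with $n\ge2$ states $i,j,\dots$, rates $\lambda(i,j)$, backward generator $L$ and stationary distribution $\rho$. We put $\beta=1/T$ and assume local detailed balance on every edge,

$$\log\frac{\lambda(i,j)}{\lambda(j,i)}=\beta q(i,j),\qquad q(i,j)=E(i)-E(j)+W(i,j).$$

The energy $E$ and the work $W$ do not depend on $\beta$. The expected power and heat flux are

$$w(i)=\sum_j\lambda(i,j)W(i,j),\qquad P(i)=\sum_j\lambda(i,j)q(i,j)=w(i)-LE(i).$$

They have the same stationary mean $\bar w$. The excess work $V$ solves $LV=\bar w-w$ with $\langle V\rangle=0$, and the heat capacity is $C=d\langle E\rangle/dT-\langle dV/dT\rangle$ [2, 4].

Let $U=V+E$ be the quasipotential. Differentiating $\langle V\rangle=0$ gives

$$\frac{C}{\beta^2}=\sum_i\nu(i)U(i),\qquad \nu=-\partial_\beta\rho,\qquad LU=\bar w-P. \tag{1}$$

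By the Third Law we mean that $C\to0$ as $\beta\to\infty$.

### B. Arrhenius processes and active walkers

We assume that each rate is a ratio of finite sums $\sum_ka_ke^{-\beta c_k}$ with real $a_k,c_k$. Such ratios form a field $\mathbb K$ that is closed under $\partial_\beta$. A nonzero $f\in\mathbb K$ satisfies $f\simeq\hat fe^{-\beta v}$ and $\partial_\beta f/f\to-v$ for some constants $\hat f$ and $v$, with exponentially small corrections. Here $\simeq$ means that the ratio tends to 1. We write $\asymp$ when it tends to a positive constant.

Thus an element of $\mathbb K$ that tends to zero is exponentially small, and expansions in $\mathbb K$ can be differentiated term by term. Since $C/\beta^2\in\mathbb K$, the heat capacity either vanishes exponentially or diverges.

Write

$$\lambda(i,j)\simeq a(i,j)e^{-\beta c(i,j)},\qquad\text{so that}\qquad q(i,j)=c(j,i)-c(i,j).$$

We call $c$ the *cost*. A common factor in all rates changes neither $\rho$ nor $U$, so we take $c\ge0$. Transitions with $c=0$ are *free*, and the others are *costly*. We study two families in detail.

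*Arrhenius processes* have $\lambda(i,j)=a(i,j)e^{-\beta c(i,j)}$ exactly. The symmetric prefactors $a$ are fixed, and the costs are the parameters.

*Active walkers* [4] have states $(x,\sigma)$, where $x$ is a site of a connected graph $G$ with at least two sites and $\sigma=\pm1$. The sign flips at a fixed rate $\alpha>0$, without heat. The walker hops with rates

$$k_\sigma(x,y)=\frac1{1+e^{-\beta q_\sigma(x,y)}},\qquad q_\sigma(x,y)=E(x)-E(y)+\sigma\mathcal E(x,y). \tag{2}$$

The parameters are $E$ and the antisymmetric driving $\mathcal E$.

## III. Graphical representation

The edges of a rooted tree or forest point toward the roots. For a set $\mathcal F$ of forests, $\mathcal M(\mathcal F)$ is the sum over $\mathcal F$ of the products of the rates, and $c(\mathcal F)$ is the least total cost of a member. An empty minimum is $+\infty$.

### A. Stationary distribution

By the matrix-tree theorem, $\rho(i)\propto\mathcal M(\mathcal T_i)$, where $\mathcal T_i$ is the set of spanning trees rooted at $i$. As in [10, 11],

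$$\rho(i)\simeq r(i)e^{-\beta\Psi(i)},\qquad \Psi(i)=c(\mathcal T_i)-\min_jc(\mathcal T_j),\qquad r(i)>0. \tag{3}$$

Let $D=\{\Psi=0\}$ be the set of *dominant* states, and let $\Psi_1=\min_{i\notin D}\Psi(i)$. On $D$, $\nu$ is exponentially small. Outside $D$,

$$\nu(i)\simeq\Psi(i)\rho(i)>0. \tag{4}$$

Stationarity gives $\rho(i)\lambda(i,j)\le\rho(j)\sum_k\lambda(j,k)$, and therefore

$$\Psi(j)\le\Psi(i)+c(i,j). \tag{5}$$

A *closed class* is a set that is strongly connected by free transitions and has no free exit. The limit $\rho_0$ of $\rho$ is stationary for the zero-temperature dynamics, so $D$ is a union of closed classes.

In this section we assume that **$D$ is a single closed class**. This is automatic if there is one dominant state, and Section IV shows that it holds generically in both families. Let $L_0$ be the limit of $L$ restricted to $D$, which is then an irreducible generator. The subscript $0$ denotes zero-temperature limits.

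**Lemma.** *On $D$, up to an additive constant, $U$ converges to the solution $U_0$ of $L_0U_0=\bar w_0-P_0$.*

*Proof.* For $j,k\notin D$, let $g(j,k)$ be the mean time spent at $k$ before entering $D$, starting from $j$. Thus $g$ is the inverse of $-L$ restricted to the complement of $D$. Let $\pi(j,l)$ be the probability of entering $D$ at $l$. Equation (1) gives the first-passage representation (compare [12])

$$U(j)=\sum_{k\notin D}g(j,k)\,[P(k)-\bar w]+\sum_{l\in D}\pi(j,l)U(l).$$

Insert this into $LU(i)=\bar w-P(i)$ for $i\in D$. By stationarity,

$$\sum_{i\in D,\,j\notin D}\rho(i)\lambda(i,j)g(j,k)=\rho(k)\to0,$$

so the sum containing $g$ contributes $o(1)$. What remains is $\tilde LU=\bar w_0-P_0+o(1)$ on $D$, where $\tilde L$ has rates $\lambda(i,l)+\sum_{j\notin D}\lambda(i,j)\pi(j,l)$. Finally, $\tilde L\to L_0$, and $L_0$ is injective on functions modulo constants. ∎

Outside $D$, the quasipotential may diverge exponentially.

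### B. Excess occupation

Heating moves probability out of $D$. The time that this probability spends at $j$ before returning is

$$\mu(j)=\sum_{i\notin D}\nu(i)g(i,j)\quad(j\notin D),\qquad \mu=0\ \text{ on }D.$$

The matrix-forest theorem [10, 13] states that $g(i,j)=\mathcal M(\mathcal F_D^{i\to j})/\mathcal M(\mathcal F_D)$. Here $\mathcal F_D$ is the set of spanning forests with root set $D$. The set $\mathcal F_D^{i\to j}$ consists of those with root set $D\cup\{j\}$ in which $i$ belongs to the tree of $j$.

By (4), no term of $\mu(j)$ is negative at large $\beta$. Hence, for $j\notin D$,

$$\mu(j)\simeq m(j)e^{-\beta\Phi(j)},\qquad \Phi(j)=\min_{i\notin D}\big[\Psi(i)+c(\mathcal F_D^{i\to j})\big]-c(\mathcal F_D), \tag{6}$$

with $m(j)>0$. We set $\Phi=0$ on $D$ and $\Phi_1=\min_{j\notin D}\Phi(j)$. The rates are bounded, so $g(j,j)$ is bounded below and $\Phi_1\le\Psi_1$.

By construction, $\mu L=\eta-\nu$, where $\eta$ vanishes outside $D$ and

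$$\eta(j)=\nu(j)+\sum_{i\notin D}\mu(i)\lambda(i,j),\qquad j\in D.$$

Summing over all states gives $\sum_j\eta(j)=0$ and

$$\sum_{i\notin D,\,j\in D}\mu(i)\lambda(i,j)=\sum_{i\notin D}\nu(i)\asymp e^{-\beta\Psi_1}. \tag{7}$$

Substituting $\nu=\eta-\mu L$ into (1) yields

$$\frac C{\beta^2}=\sum_{i\notin D}\mu(i)[P(i)-\bar w]+\sum_{j\in D}\eta(j)U(j). \tag{8}$$

### C. Excess heat without cancellations

For a function $f$ on the states, define the shifted heat

$$q_f(i,j)=q(i,j)+f(j)-f(i)=[f(j)+c(j,i)]-[f(i)+c(i,j)]. \tag{9}$$

It is antisymmetric, and $\sum_j\lambda(i,j)q_f(i,j)=P(i)+Lf(i)$. Take $f=\Psi$, average over $\rho$, and pair each transition with its reverse:

$$\bar w=\sum_{q_\Psi(i,j)>0}\big[\rho(i)\lambda(i,j)-\rho(j)\lambda(j,i)\big]\,q_\Psi(i,j). \tag{10}$$

This is Schnakenberg's entropy production formula [14], multiplied by $T$ and with $-T\log\rho$ replaced by its limit $\Psi$.

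Next take $f=\Phi$ and sum against $\mu$. Since $\sum_i\mu(i)L\Phi(i)=-\sum_i\nu(i)\Phi(i)$, equation (8) becomes

$$\frac C{\beta^2}=A-\bar w\sum_i\mu(i)+R, \tag{11}$$

where

$$A=\sum_{\substack{i,j\notin D\\ q_\Phi(i,j)>0}}\big[\mu(i)\lambda(i,j)-\mu(j)\lambda(j,i)\big]\,q_\Phi(i,j),$$

$$R=\sum_{i\notin D}\nu(i)\Phi(i)+\sum_{i\notin D,\,j\in D}\mu(i)\lambda(i,j)q_\Phi(i,j)+\sum_{j\in D}\eta(j)U(j).$$

These identities hold at every temperature. The shifts are chosen because, by (9),

$$\frac{\mu(j)\lambda(j,i)}{\mu(i)\lambda(i,j)}\asymp e^{-\beta q_\Phi(i,j)}\qquad(i,j\notin D),$$

and likewise for $\rho$ and $q_\Psi$. An edge whose two opposite fluxes have the same order, and so might cancel, has shifted heat exactly zero. On every other edge one flux dominates, and it is multiplied by a positive number.

The leading terms can now be read off. Define

$$\begin{aligned}
\kappa_+&=-\min\{\Phi(i)+c(i,j):\ i,j\notin D,\ q_\Phi(i,j)>0\},\\
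s&=\min\{\Psi(i)+c(i,j):\ q_\Psi(i,j)>0\},\\
\kappa_-&=-s-\Phi_1,
\end{aligned} \tag{12}$$

and

$$K_+=\sum m(i)a(i,j)q_\Phi(i,j),\qquad K_-=\Big(\sum r(i)a(i,j)q_\Psi(i,j)\Big)\Big(\sum m(i)\Big). \tag{13}$$

The three sums run over the minimizers that define $\kappa_+$, $s$ and $\Phi_1$, respectively. Then $\bar w\asymp e^{-\beta s}$, $A\simeq K_+e^{\beta\kappa_+}$ and $\bar w\sum\mu\simeq K_-e^{\beta\kappa_-}$. Each $K_\pm$ is positive, unless $\kappa_\pm=-\infty$ and the term is absent.

The first two sums in $R$ are $O(e^{-\beta\Psi_1})$ by (7). The third is exponentially small, because $\eta$ is exponentially small, $\sum\eta=0$, and differences of $U$ on $D$ are bounded by the Lemma. We have proved the following.

**Theorem 1.** *Suppose that the rates lie in $\mathbb K$ and the dominant states form one closed class. Then, for some $\delta>0$,*

$$\frac{C}{\beta^2}=K_+e^{\beta\kappa_+}[1+o(1)]-K_-e^{\beta\kappa_-}[1+o(1)]+O(e^{-\delta\beta}).$$

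*If $\max(\kappa_+,\kappa_-)<0$, the Third Law holds. If $\max(\kappa_+,\kappa_-)\ge0$ and $(\kappa_+,K_+)\ne(\kappa_-,K_-)$, then $C$ diverges with the sign of the larger term.*

A positive divergence comes from a trap in which the process keeps dissipating while it waits to return. A negative divergence comes from a trap that interrupts the steady dissipation.

## IV. The low-temperature law

### A. Results

Theorem 1 leaves open whether its two terms can cancel on an open set of parameters. It also does not give the decay rate when $R$ is the largest term. The next two theorems settle both points. *Generic* means outside a finite union of hyperplanes and quadrics in parameter space.

**Theorem 2.** *Fix any graph and any Arrhenius prefactors. For generic costs there is one dominant state, and*

$$C\simeq K\beta^2e^{\beta\kappa},\qquad K\ne0,\qquad \kappa=\max\{\kappa_+,\kappa_-,-\Psi_1\}.$$

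Active walkers need a separate statement, since many of their costs vanish and their dominant state is never unique. Give the directed edges of $G$ the costs

$$b(x,y)=\max\{0,\ E(y)-E(x)-|\mathcal E(x,y)|\}.$$

Compute $\Psi$, $D$ and $\Phi$ from (3) and (6) on $G$ itself, with these costs. Put

$$\theta(x)=\min_yb(x,y),\qquad s=\min_x[\Psi(x)+\theta(x)],\qquad \chi(x)=\Phi(x)+\min\{\theta(x),s\}.$$

We check below that these quantities agree with their namesakes on the doubled graph of states $(x,\sigma)$. Let $q_D$ be the least $|q_\sigma(x,y)|$ over both signs and all edges with both ends in $D$.

**Theorem 3.** *Fix any graph $G$ and any $\alpha>0$. For generic $(E,\mathcal E)$, the active walker (2) has*

$$C\simeq K\beta^2e^{\beta\kappa},\qquad K\ne0,\qquad \kappa=-\min\Big\{q_D,\ \min_{x\notin D}\chi(x)\Big\}. \tag{14}$$

*In particular, the Third Law holds if and only if $\chi(x)>0$ at every non-dominant site.*

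The exponent does not depend on $\alpha$. The criterion multiplies the excess time $e^{-\beta\Phi(x)}$ at a site by the larger of the local hopping rate $e^{-\beta\theta(x)}$ and the steady power $e^{-\beta s}$. The Third Law requires every such product to vanish.

### B. Cells in parameter space

Every exponent above is piecewise linear in the parameters, with finitely many pieces. So are $q_\Psi$, $q_\Phi$ and $q_D$. Finitely many hyperplanes therefore cut parameter space into open *cells*, on each of which any two linear forms that we compare are either identical or nowhere equal. For active walkers we also include the hyperplanes $q_\sigma(x,y)=0$ and $\mathcal E(x,y)=0$.

On a cell, the set $D$ and all minimizing trees, forests and transitions are fixed. The prefactors $a$ and $r$, and those of $g$, are constant. The exponents are linear, and so is $m$, by (4).

In each case below, the coefficient $K$ of $e^{\beta\kappa}$ in $C/\beta^2$ is a polynomial of degree at most two on the cell. It suffices to show that this polynomial is not identically zero.

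For Arrhenius rates, trees with different roots have different sets of directed edges, so their costs are different linear forms. Each cell therefore has a single dominant state.

### C. Reduction of the doubled graph

*Trees and forests.* We have $b(x,y)=\min_\sigma c((x,\sigma),(y,\sigma))$. A forest on $G$ lifts to the doubled graph at equal cost. At each non-root site, the cheaper layer makes the jump and the other layer flips into it. Where only one state of a site is to be a root, the other flips into it.

Conversely, project a forest of the doubled graph onto $G$. The projected edges lead from every site to a root, and they contain any required path $x\to y$. Choose a simple such path and extend it to a spanning forest using projected edges. The cost does not increase. Hence $\Psi$ and $\Phi$ depend only on the site and can be computed on $G$.

*Exponents.* Let $f$ be a function of the site. Flips have $q_f=0$. On an edge $\{x,y\}$, choose $\sigma$ with $\sigma\mathcal E(x,y)>0$. The cheapest jumps in the two directions are $(x,\sigma)\to(y,\sigma)$ and $(y,-\sigma)\to(x,-\sigma)$.

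If $f(x)+b(x,y)\ne f(y)+b(y,x)$, the jump with the smaller value has $q_f>0$, by (9). If the values are equal, one of the two jumps has $q_f>0$, because their shifted heats add up to $2|\mathcal E(x,y)|>0$.

The positivity constraints in (12) can therefore be dropped when minimizing over the edges of $G$. This proves the formula for $s$ and gives

$$\kappa_+=-\min_{x,y\notin D}[\Phi(x)+b(x,y)].$$

By (7), the minimum of $\Phi(x)+b(x,y)$ over edges entering $D$ is $\Psi_1$. Consequently,

$$\max\{\kappa_+,\kappa_-,-\Psi_1\}=-\min_{x\notin D}\chi(x). \tag{15}$$

*Dominant class.* Let $Z$ be a closed class of sites. A cheapest tree rooted in $Z$ has no costly edge starting in $Z$, since all of $Z$ can be routed freely to the root.

A cheapest tree rooted outside $Z$ has exactly one costly edge starting in $Z$, and that edge leaves $Z$. To see this, follow the tree from a site of $Z$ to the root, keep the last exit from $Z$, and route all of $Z$ freely to that exit.

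Each edge of $G$ has at most one costly direction, and that cost contains the edge's own parameter $|\mathcal E(x,y)|$. Cheapest trees rooted in different closed classes thus have different linear forms as costs. On each cell, $D$ is therefore a single closed class.

The same argument shows that $\Psi$ does not depend on the driving on edges inside $D$. By (4) and (6), neither do $\Phi$ and $m$.

### D. One dominant state or site

We now prove Theorem 2, together with Theorem 3 when $D$ is a single site. In the latter case $q_D=\infty$, so the two formulas for $\kappa$ agree by (15). Call the dominant state or site $o$.

First, $\sum_D\eta U=o(e^{-\beta\Psi_1})$. For a single state this is because $\eta=0$. For the active walker, each layer has stationary mass $1/2$, so $\eta=O(e^{-\beta\Psi_1})$. Moreover $P_0=0$ on $D$, so the Lemma gives $U(o,+)-U(o,-)\to0$.

Lower the costs of all transitions out of $D$ by a small amount $t$, staying in the cell. For the active walker this means raising $E(o)$ by $t$. Every tree rooted outside $D$ has one edge out of $o$, while the forests in (6) have none. Hence $\Psi$ and $\Phi$ decrease by $t$ outside $D$. By (9), $q_\Psi$ and $q_\Phi$ do not change. It follows that $s$ decreases by $t$ and

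$$-\Psi_1\to-\Psi_1+t,\qquad \kappa_+\to\kappa_++t,\qquad \kappa_-\to\kappa_-+2t.$$

A finite $\kappa_-$ therefore differs from both other exponents throughout the cell. If it is the largest, then $K=-K_-\neq0$. If $\kappa_+$ is strictly the largest, then $K=K_+\neq0$.

Otherwise $\kappa=-\Psi_1$, and (11) gives

$$K=\Psi_1\sum_{\Psi(i)=\Psi_1}r(i)\Phi(i)+{\sum}'\,m(i)a(i,j)q_\Phi(i,j). \tag{16}$$

The primed sum runs over transitions with $i\notin D$ and $\Phi(i)+c(i,j)=\Psi_1$ for which either $j\in D$ or $q_\Phi(i,j)>0$. It is affine in $t$. The first term is quadratic in $t$, with leading coefficient $\sum_{\Psi(i)=\Psi_1}r(i)>0$. So $K$ is not identically zero. ∎

### E. Several dominant sites

It remains to prove Theorem 3 when $D$ has at least two sites. Then $s=0$, and the claim is that $\kappa=-\min\{q_D,\Phi_1\}$.

Let $d=\min\{q_D,\Psi_1\}$. For $j\in D$, stationarity reads

$$\sum_{i\in D}\rho(i)L_0(i,j)=-\sum_{i\in D}\rho(i)(L-L_0)(i,j)-\sum_{i\notin D}\rho(i)\lambda(i,j).$$

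Rates inside $D$ differ from their limits by $O(e^{-\beta q_D})$. Exits from $D$ cost at least $\Psi_1$, by (5). The right side is thus $O(e^{-\beta d})$, and its coefficient at that order is constant on the cell. Using the normalization of $\rho$ and the irreducibility of $L_0$, we obtain

$$\rho=\rho_0+e^{-\beta d}[\rho_1+o(1)],\qquad \nu=d\,e^{-\beta d}[\rho_1+o(1)], \tag{17}$$

with $\rho_1$ constant on the cell. Equation (8) and the Lemma now give $C/\beta^2=O(e^{\beta\kappa})$.

The form $q_D$ depends on the driving inside $D$ and $\Phi_1$ does not, so they differ on the cell. Since $\Phi_1\le\Psi_1$, three cases remain. We use that $U_0=V_0+E$, where $V_0$ solves $L_0V_0=\bar w_0-w_0$ and does not depend on $E$ within the cell.

*Case 1: $q_D<\Phi_1$.* Here

$$K=q_D\sum_{i\in D}\rho_1(i)\,[V_0(i)+E(i)]. \tag{18}$$

On the cell, $q_D$ is the heat of exactly one free transition $i\to j$ inside $D$, say in layer $\sigma$. Expanding (2) gives

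$$\rho_1L_0=[\rho_0(i)+\rho_0(j)](\delta_j-\delta_i)\ne0,$$

where $\delta_i$ is the unit mass at $i$.

Suppose that $K$ vanishes identically. Varying $E$ in (18) shows that $\rho_1(x,+)+\rho_1(x,-)=0$ at every site. In layer $-\sigma$, the last display then becomes $\rho_1(\cdot,-\sigma)(L_0^{-\sigma}-2\alpha)=0$, where $L_0^{-\sigma}$ generates the hops in that layer. A generator has no positive eigenvalue, so $\rho_1=0$. This is a contradiction.

*Case 2: $\Phi_1<\min\{q_D,\Psi_1\}$.* Here

$$K=\sum_{i\notin D:\ \Phi(i)=\Phi_1}m(i)\,[P_0(i)-\bar w_0].$$

A free edge whose reverse is costly lowers the energy. The strongly connected set $D$ must therefore contain an edge that is free in both directions. Increasing $|\mathcal E|$ on that edge strictly increases $\bar w_0$. It changes neither $m$ nor $P_0$ outside $D$. So $K$ is not constant.

*Case 3: $\Phi_1=\Psi_1<q_D$.* The set $\{\Psi=\Psi_1\}$ contains no closed class. On such a class $g(i,i)$ would be exponentially large, which would force $\Phi_1<\Psi_1$. By (5), some free transition then leads from this set into $D$.

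The stationary flux into $D$ is thus at least of order $e^{-\beta\Psi_1}$, and it equals the flux out of $D$. Using (5) again, there is an edge from some $x\in D$ to some $y\notin D$ with $b(x,y)=\Psi(y)=\Psi_1$. In particular, $\partial\Psi_1/\partial E(y)=1$.

Applying the derivation of (8) to $V$ gives

$$\frac C{\beta^2}=\sum_i\nu(i)E(i)+\sum_{i\notin D}\mu(i)[w(i)-\bar w]+\sum_{j\in D}\eta(j)V(j).$$

The first sum contributes $\Psi_1\sum_i\rho_1(i)E(i)$ to $K$. The other two contribute terms affine in $E$, because $w_0$, $\bar w_0$ and $V_0$ do not depend on $E$. Therefore

$$\frac{\partial^2K}{\partial E(y)^2}=2\,[r(y,+)+r(y,-)]>0.$$

This completes the proof of Theorem 3. ∎

## V. Examples

Theorem 1 requires no genericity. Neither do the coefficient formulas (16) and (18), once the exponents are ordered as stated there. They apply directly to the following models with uniform driving.

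### A. A driven cycle with a sink

As a check, take the solved model of [6, Sec. V A]. A driven three-cycle is coupled to one extra state, which is entered at cost $\Delta$ and left at cost $\Delta-v$.

For $v<0$ the extra state dominates, with $\kappa_+=\Delta-|v|$ and $\kappa_-=\Delta-2|v|$. For $0<v\le\Delta$ the cycle dominates, with $\kappa_+=-\infty$ and $\kappa_-=\Delta-2v$. Theorem 1 gives the thresholds $v=-\Delta$ and $v=\Delta/2$ found there.

### B. Active motion in a double well

Take five sites on a line, with

$$E=(\Delta_1,\ 0,\ H,\ u,\ u+\Delta_2),\qquad \mathcal E(x,x+1)=\varepsilon.$$

Assume $u>0$, $0<\varepsilon<\min(\Delta_1,\Delta_2)$ and $H>\max(\Delta_1,u+\Delta_2)$. Sites 2 and 4 are wells, each with an outer ledge. Site 2 is dominant, and

$$\Psi=(\Delta_1-\varepsilon,\ 0,\ H-\varepsilon,\ u,\ u+\Delta_2-\varepsilon),$$

$$\Phi=(\Delta_1-\varepsilon,\ 0,\ u,\ 2u+\varepsilon-H,\ 2u+\Delta_2-H).$$

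Thus $\kappa_+=H-2u-\Delta_2$. Also $\kappa_-=H-2u-\min(\Delta_1,u+\Delta_2)$ whenever either side is nonnegative.

For the amplitudes, note that the net current of $\mu$ across each of the edges $4\to3$ and $3\to2$ is $\simeq ue^{-\beta u}$. This gives $m(3,+)+m(3,-)=u$ and $m(4,\pm)=2u$. Balance on the ledges gives

$$m(5,-)=\frac{2u\alpha}{1+2\alpha},\qquad r(1,+)=\frac{\alpha}{2(1+2\alpha)}.$$

The downhill jumps from these two states have shifted heat $2\varepsilon$. Those from the other two ledge states have shifted heat zero.

For $\Delta_1\ne\Delta_2$, Theorem 1 shows that the Third Law holds if and only if

$$H<H_c=2u+\min(\Delta_1,\Delta_2).$$

For $H\ge H_c$, equation (13) gives

$$C\simeq\frac{4\alpha\varepsilon u}{1+2\alpha}\,\beta^2e^{\beta(H-2u)}\left(e^{-\beta\Delta_2}-e^{-\beta\Delta_1}\right). \tag{19}$$

The threshold is the same for arbitrarily weak activity and for every flip rate. The divergence is positive when the metastable well has the lower ledge, and negative otherwise.

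Repeating the calculation with $\nu$ replaced by the difference of unit masses at sites 4 and 2 gives

$$U(4,\sigma)-U(2,\sigma)\simeq\frac{4\alpha\varepsilon}{1+2\alpha}\,e^{\beta(H-u)}\left(e^{-\beta\Delta_2}-e^{-\beta\Delta_1}\right).$$

This diverges for every admissible $H$. The boundedness hypothesis of [6, 7] therefore fails on both sides of $H_c$.

Finally, take $\Delta_1=\Delta_2$ and $H=H_c$. Then $\kappa_\pm=0$ and $K_+=K_-$, so $C/\beta^2\to0$. Being in $\mathbb K$, it vanishes exponentially, and the Third Law holds although $\min\chi=0$. The word "generic" cannot be removed from Theorem 3.

### C. The Sisyphus ladder of any length

Take $N\ge2$ sites on a line, with $E(x)=x\Delta$, $\Delta>0$ and $\mathcal E(x,x+1)=\varepsilon>0$. Reference [4] solves $N=2$ and plots $N=5$. For every $N$ and $\varepsilon\neq\Delta$, Appendix A gives

$$C=\beta^2e^{-\beta|\varepsilon-\Delta|}\,[K+o(1)].$$

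For $\varepsilon<\Delta$, the amplitude is positive and independent of $N$:

$$K=\frac{\Delta-\varepsilon}2\left[\Delta-\frac{\varepsilon}{(1+2\alpha)^2}\right]. \tag{20}$$

For $\varepsilon>\Delta$, with persistence time $\tau=1/\alpha$,

$$K=\frac{\varepsilon-\Delta}{2(1+\tau)(N+\tau)}\left[\frac{\varepsilon\tau\,Y_N}{(N+\tau)^2}-\Delta X_N\right], \tag{21}$$

where

$$X_N=\tfrac13N(N^2-1)+\tau(N^2-1)+\tau^2,$$

$$Y_N=\tfrac23N(N-1)(N-2)+\tfrac13\tau N(N^2+3N-7)+\tau^2(N^2-1)+\tau^3.$$

The amplitude is negative exactly when $1<\varepsilon/\Delta<(N+\tau)^2X_N/(\tau Y_N)$. For long ladders it grows like $-(\varepsilon-\Delta)\Delta N^2/[6(1+\tau)]$.

## VI. Conclusion

Out of equilibrium, the role of the gap is played by $-\kappa$, which can have either sign. It is determined by the costs and two landscapes: $\Psi$ for the stationary occupation and $\Phi$ for the excess occupation caused by heating. For generic active walkers and Arrhenius processes, positivity of $-\kappa$ is necessary and sufficient for the Third Law. No enumeration of forests is needed to evaluate it (Appendix B).

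Two non-generic situations remain outside the criterion: several dominant classes, and an exact tie of both exponents and amplitudes in Theorem 1. Both can result from symmetry. Our limits are also taken on a fixed graph, and (21) shows that they need not be uniform in its size.

## References

1. Y. Oono and M. Paniconi, *Steady state thermodynamics*, Prog. Theor. Phys. Suppl. **130**, 29 (1998).
2. E. Boksenbojm, C. Maes, K. Netočný and J. Pešek, *Heat capacity in nonequilibrium steady states*, Europhys. Lett. **96**, 40001 (2011).
3. L. Bogers, F. Khodabandehlou and C. Maes, *Negative specific heats: where Clausius and Boltzmann entropies separate*, arXiv:2503.15999.
4. F. Khodabandehlou, S. Krekels and I. Maes, *Exact computation of heat capacities for active particles on a graph*, J. Stat. Mech. (2022) 123208; arXiv:2207.11070.
5. I. Santra, *Heat capacity as a marker for shape and jamming transitions in active systems*, arXiv:2608.17903.
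6. F. Khodabandehlou, C. Maes and K. Netočný, *A Nernst heat theorem for nonequilibrium jump processes*, J. Chem. Phys. **158** (2023); arXiv:2207.10313.
7. F. Khodabandehlou, C. Maes, I. Maes and K. Netočný, *The vanishing of excess heat for nonequilibrium processes reaching zero ambient temperature*, arXiv:2210.09858.
8. F. Khodabandehlou and C. Maes, *Close-to-equilibrium heat capacity*, arXiv:2307.11551.
9. *Quasistatic response for nonequilibrium processes: evaluating the Berry potential and curvature*, arXiv:2512.01654.
10. M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer), Chapter 6.
11. C. Maes and K. Netočný, *Heat bounds and the blowtorch theorem*, arXiv:1207.1122.
12. F. Khodabandehlou, C. Maes and K. Netočný, *On the Poisson equation for nonreversible Markov jump processes*, J. Math. Phys. **65** (2024); arXiv:2310.19219.
13. J. Pitman and W. Tang, *Tree formulas, mean first passage times and Kemeny's constant of a Markov chain*, arXiv:1603.09017.
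14. J. Schnakenberg, *Network theory of microscopic and macroscopic behavior of master equation systems*, Rev. Mod. Phys. **48**, 571 (1976).
15. W. K. Grassmann, M. I. Taksar and D. P. Heyman, *Regenerative analysis and steady state distributions for Markov chains*, Oper. Res. **33**, 1107 (1985).
16. V. Betz and S. Le Roux, *Stable states of perturbed Markov chains*, arXiv:1508.05299.
17. D. Silvestrov and S. Silvestrov, *Asymptotic expansions for stationary distributions of nonlinearly perturbed semi-Markov processes. I*, arXiv:1603.04734.

## Appendix A: Analytical solution for the ladder

**Weak driving, $\varepsilon<\Delta$.** Site 1 is dominant, and $\Psi(x)=\Phi(x)=(x-1)\Psi_1$ with $\Psi_1=\Delta-\varepsilon$. Both $\kappa_\pm$ are at most $-2\Psi_1$, so (16) applies. At zero temperature, the block of $g$ at site 2 is

$$\frac1{1+2\alpha}\begin{pmatrix}1+\alpha&\alpha\\ \alpha&1+\alpha\end{pmatrix}.$$

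To leading order, this site is entered in layer $+$ with flux $\frac12e^{-\beta\Psi_1}$. Hence

$$r(2,+)=\frac{1+\alpha}{2(1+2\alpha)},\qquad r(2,-)=\frac{\alpha}{2(1+2\alpha)},\qquad m(2,-)=\Psi_1\frac{\alpha(1+\alpha)}{(1+2\alpha)^2}.$$

The jump $(2,\sigma)\to(1,\sigma)$ has $q_\Phi=\varepsilon(1-\sigma)$. Thus $K=\frac12\Psi_1^2+2\varepsilon\,m(2,-)$, which is (20).

**Strong driving, $\varepsilon>\Delta$.** All sites are dominant and $q_D=\varepsilon-\Delta$, so (18) applies. At zero temperature the walker hops in direction $\sigma$ at rate 1.

Put $M=N+\tau$, $p=1/(1+\tau)$ and $y=x-(N+1)/2$. Substitution shows that $\rho_0=(1+\tau)/(2M)$ at $(N,+)$ and $(1,-)$, that $\rho_0=1/(2M)$ elsewhere, and that

$$\bar w_0=\frac{\varepsilon(N-1)}M,\qquad V_0=-\frac\varepsilon M\,(y^2+\tau\sigma y)+\text{const}.$$

To first order in $z=e^{-\beta q_D}$, only layer $+$ changes. Its upward rate is $1-z$ and its downward rate is $z$. Write $\rho_1=\xi/(2M)$ plus a multiple of $\rho_0$. Stationarity is equivalent to zero total current across each edge together with balance in layer $-$:

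$$\xi(x,+)-\xi(x+1,-)=2+\tau\mathbf 1_{x=N-1},$$

$$\xi(x,+)+\tau\mathbf 1_{x<N}\,\xi(x+1,-)=(1+\tau\mathbf 1_{x>1})\,\xi(x,-).$$

These equations are solved by

$$\begin{aligned}
\xi(x,+)&=p(N-2x)+2+p\tau^2\mathbf 1_{x=N-1}\quad(x<N), &\qquad \xi(N,+)&=2-N-\tau,\\
\xi(x,-)&=p(N+2-2x)-p\tau\mathbf 1_{x=N}\quad(x>1), &\qquad \xi(1,-)&=N.
\end{aligned}$$

Since $\sum\xi=2(N-1+p)$, normalization gives $\rho_1=\xi/(2M)-(N-1+p)\rho_0/M$. Summing the polynomials yields

$$\sum\rho_1\,y=-\frac{pX_N}{2M},\qquad \sum\rho_1\,(y^2+\tau\sigma y)=-\frac{p\tau Y_N}{2M^2}.$$

Inserting these into (18) gives (21).

## Appendix B: Finding exponents and amplitudes

We use state elimination [15], applied to leading terms as is done for perturbed Markov chains [16, 17]. Outside $D$, the excess occupation solves

$$\mu(j)\sum_{k\ne j}\lambda(j,k)=\nu(j)+\sum_{i\ne j}\mu(i)\lambda(i,j).$$

1. Choose a remaining state $l\notin D$ and put $\Lambda_l=\sum_{k\ne l}\lambda(l,k)$.
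2. Remove $l$. For the remaining states $i\ne j$, add $\lambda(i,l)\lambda(l,j)/\Lambda_l$ to $\lambda(i,j)$. For each remaining $j\notin D$, add $\nu(l)\lambda(l,j)/\Lambda_l$ to $\nu(j)$. The equations keep their form.
3. When only $D$ remains, recover the removed values in reverse order from $\mu(l)=[\nu(l)+\sum_i\mu(i)\lambda(i,l)]/\Lambda_l$, using the coefficients stored when $l$ was removed.

The same procedure, run first, gives $\rho$. For that run, use zero sources, eliminate all states but one, assign that state the value 1, and normalize at the end. Equation (4) then supplies the leading terms of $\nu$.

Only positive quantities are added, multiplied and divided. Each can therefore be replaced by its prefactor and exponent. In a sum one keeps the dominant exponent and adds prefactors in case of a tie.

This gives $r,\Psi,m,\Phi$, and hence (12), (13) and (16), in $O(n^3)$ arithmetic operations and comparisons. The amplitudes of Section IV E require two further linear systems with matrix $L_0$, for $\rho_1$ and $V_0$, at the same cost.
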